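\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}

\begin{document}

\begin{center}
{\LARGE\bf Quasianalytic Curves whose Projective Hulls\\[2mm]
Contain no Analytic Discs}\\[0.7cm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that the projective analogue of Wermer's theorem on the hull of a
curve fails for quasianalytic curves, which answers a question of Harvey and
Lawson. Specifically, if $(M_l/l!)^{1/l}\to\infty,$ then every smooth simple
closed curve in $\PP^n,$ $n\ge2,$ is a $C^\infty$ limit of curves $\gamma$ of
the Denjoy--Carleman class $C\{M_l\}$ whose projective hull $\widehat\gamma$
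is larger than $\gamma,$ contains no analytic disc, and satisfies
\[ \max_{\widehat\gamma}\|P\|\le C^{\deg(P)}\max_{\gamma}\|P\| \]
for all homogeneous polynomials $P.$
\end{abstract}

\section{Introduction}

A number of papers [HL1, HL2, HLW, LW, ACLR, DDF] have examined how much of the
theory of polynomial hulls survives in complex projective space. They are
based on the following notion, due to Harvey and Lawson.

\medskip\noindent{\bf Definition}. For a homogeneous polynomial $P$ on
$\C^{n+1}$ and $x=[\xi]\in\PP^n,$ put $\|P(x)\|=|P(\xi)|/|\xi|^{\deg(P)}.$
The {\it extremal function} of a compact set $K\subset\PP^n$ is
\[ \Phi_K(x)=\sup\{\|P(x)\|^{1/\deg(P)}\,:\,\deg(P)\ge1,\ \|P\|\le1
\hbox{ on }K\},\]
and the {\it projective hull} of $K$ is $\widehat K=\{x:\Phi_K(x)<\infty\}.$
The set $K$ is {\it stable} if $\Phi_K$ is bounded on $\widehat K.$

\medskip
When $K\subset\C^n,$ the set $\widehat K\cap\C^n$ is where the classical Siciak
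extremal function of $K$ is finite. The hull of a stable set is compact, since
$\Phi_K$ is lower semicontinuous.

Wermer [W1] proved that the polynomial hull of a real analytic closed curve in
$\C^n$ is either the curve itself or is obtained by attaching a complex curve
to it. Harvey and Lawson conjectured the same for projective hulls, and
together with Wermer they proved the following.

\begin{Theorem} ([HLW, Theorem 1.2]). Suppose that $\gamma\subset\PP^n$ is a
finite union of simple closed real analytic curves and that $\gamma$ is stable.
Then $\widehat\gamma\setminus\gamma$ is a (possibly empty) one-dimensional
complex analytic subvariety of $\PP^n\setminus\gamma.$
\end{Theorem}

For polynomial hulls real analyticity is not needed: Wermer's theorem holds for
$C^1$ curves [St2] and even for rectifiable ones [A]. For projective hulls some
restriction is necessary, because Diederich and Forn\ae ss [DF] constructed a
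$C^\infty$ curve which is not pluripolar, and whose hull is therefore all of
$\PP^2.$ Quasianalytic curves, on the other hand, are pluripolar [CLP].
Accordingly, Harvey and Lawson suggested that the conclusion of Theorem 1.1
``may hold for smooth curves which are pluripolar or, say, quasi-analytic''
[HL2, after Theorem 2.3].

The closest earlier result is an example of Lawson and Wermer [LW]. Their curve
is real analytic except at one point, and its hull consists of a complex curve
in the complement of a line together with two points of that line. This hull is
not closed, so the curve is not stable, but apart from the two points it does
have analytic structure.

The question therefore remains whether Theorem 1.1 extends to some
quasianalytic class. As far as we know, it has not even been decided whether
the projective hull of a smooth curve, when larger than the curve, must contain
an {\it analytic disc}, that is, the image of a non-constant holomorphic map of
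the unit disc. We answer both questions in the negative.

Let $(M_l)_{l\ge0}$ be a sequence of positive numbers. A simple closed curve is
{\it of class} $C\{M_l\}$ if, in an affine chart, it is the image of a smooth
embedding $h:\R/2\pi\mathbb Z\to\C^n$ with $|h^{(l)}|\le C^{l+1}M_l$ for some
$C$ and all $l.$ Our result is

\begin{Theorem}
Suppose that $n\ge2$ and that
\begin{equation}\label{M}
\lim_{l\to\infty}(M_l/l!)^{1/l}=\infty.
\end{equation}
Then every smooth simple closed curve in $\PP^n$ can be approximated in the
$C^\infty$ topology by simple closed curves $\gamma$ of class $C\{M_l\}$ such
that
\begin{itemize}
\item[(i)] $\gamma$ is stable, and every non-degenerate closed subarc of
$\gamma$ is stable and has the same hull as $\gamma;$
\item[(ii)] $\widehat\gamma$ meets every algebraic hypersurface, and in
particular $\widehat\gamma\ne\gamma;$
\item[(iii)] $\widehat\gamma$ contains no analytic disc.
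\end{itemize}
If the given curve lies in $\R^n,$ then $\gamma$ can be taken in $\R^n.$
\end{Theorem}

The theorem applies, for instance, to Denjoy's quasianalytic class
$M_l=l!\,(\ln(l+e))^l.$ More generally, make the customary assumption that
$M_l/l!$ is logarithmically convex. Then $(M_l/(M_0\,l!))^{1/l}$ is
non-decreasing, so either (\ref{M}) holds or $C\{M_l\}$ is the real analytic
class. Theorems 1.1 and 1.2 thus give the exact range of the projective Wermer
theorem for stable curves.

\begin{Corollary}
Suppose that $n\ge2$ and that $M_l/l!$ is logarithmically convex. The
conclusion of Theorem 1.1 holds for all stable simple closed curves of class
$C\{M_l\}$ in $\PP^n$ if and only if $C\{M_l\}$ is the real analytic class.
\end{Corollary}

The proof resembles the scheme by which Bos, Brudnyi and Levenberg [BBL] bound a
Siciak type extremal function on the curves $y=e^{t(x)}.$ They symmetrize over
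the fibres of a finite map to obtain a Bernstein--Walsh inequality on a complex
set, and then transfer it to a real curve by an estimate of two-constants type.
We do both on a limit of infinitely many finite coverings. Hulls without
analytic discs go back to Stolzenberg [St1]. The idea of excluding discs by a
dense set of branch points is Wermer's [W2], and we use it in the additive form
of [HST]. The new ingredient is a family of coverings on which one lift of the
unit circle controls all the sheets with arbitrarily small loss (Lemma 2.3).

\section{Extremal Functions and Branched Coverings}

We write $\T$ for the unit circle, $\C^*=\C\setminus\{0\}$ and
\[ \rho(z)=\max(|z|,1/|z|)\qquad(z\in\C^*).\]
For an odd integer $k\ge3$ let $\alpha=1/(8k)$ and
\[ B(y)=\frac{y^k-\alpha}{1-\alpha y^k},\qquad
r(y)=\frac{y^{2k+1}}{B(y)^2},\]
\[ H(y)=(2k+1)\bigl|\ln|y|\bigr|+2\bigl|\ln|B(y)|\bigr|.\]

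\begin{Lemma}
(a) The rational function $r$ has degree $4k+1$ and satisfies $r(1/y)=1/r(y).$
It vanishes to order $2k+1$ at $0,$ and its other zeros are double.

(b) $r$ maps $\T$ diffeomorphically onto itself.

(c) The continuous function $H:\PP^1\to[0,\infty]$ is superharmonic off $\T.$
Moreover $H\ge\bigl|\ln|r|\bigr|$ everywhere, and $H\le5\ln(32k)$ on the set
$\{|r|=1\}.$
\end{Lemma}
\noindent{\bf Proof.} Part (a) is read off from the formula. Since $B$ is a
Blaschke product of degree $k,$ the function $r$ maps $\T$ to itself with
winding number one. Also
\[ \frac{d}{d\theta}\arg r(e^{i\theta})
=2k+1-\frac{2k(1-\alpha^2)}{|1-\alpha e^{ik\theta}|^2}
\ge1-\frac{4k\alpha}{1-\alpha}>0,\]
which gives (b).

In the unit disc $H=-\ln|y^{2k+1}B(y)^2|,$ and $H(1/y)=H(y).$ Hence $H$ is
superharmonic off $\T.$ The lower bound in (c) is the triangle inequality. For
the upper bound we may assume that $|r(y)|=1$ and $|y|\ge1.$ Put $t=|y|^k,$ so
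that $|B(y)|^2=|y|^{2k+1}\ge t^2.$ If $t\ge2/\alpha,$ then
\[ t\le|B(y)|\le\frac{t+\alpha}{\alpha t-1}\le\frac4\alpha.\]
Thus $t\le32k$ in all cases, and $H(y)=(4+2/k)\ln t\le5\ln(32k).$ $\Box$

\medskip For $a\in\C^*\setminus\T$ let $b(z)=(z-a)/(1-\bar az).$ This M\"obius
map has modulus one exactly on $\T.$ Let $R=R(a,k)$ be the normalization of the
curve
\[ \{(z,y)\in\C^*\times\PP^1\,:\,r(y)=b(z)^k\}.\]
We regard $z$ and $y$ as functions on $R.$ The first of them makes $R$ a
branched covering of $\C^*$ with $4k+1$ sheets and finitely many branch points.
The words {\it above}, {\it fibre} and {\it section} will refer to this
covering. Set
\[ \Gamma=\{p\in R\,:\,|y(p)|=1\},\qquad
s=\Bigl(y+\frac1y\Bigr)\frac{(z-a)(1-\bar az)}{z}.\]

\begin{Lemma}
(a) There is a holomorphic section $\sigma,$ defined near $\T,$ such that
$\Gamma=\sigma(\T).$

(b) The function $s$ is holomorphic on $R$ and real on $\Gamma,$ and
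$|s|\le C(a,k)\rho(z).$ It takes $4k+1$ distinct values on all but finitely
many fibres.

(c) There is no continuous section over any sufficiently small circle centred
at $a.$
\end{Lemma}
\noindent{\bf Proof.} If $|y|=1,$ then $|b(z)|=1,$ so $z\in\T$ and
$y=(r|_\T)^{-1}(b(z)^k).$ Since $r'\ne0$ on $\T,$ the curve is a holomorphic
graph near these points. This proves (a).

The function $y$ can vanish only above $a.$ Near such a zero, $|y|^{2k+1}$ is
comparable to $|z-a|^k,$ so $(z-a)/y$ is bounded. In the same way
$(1-\bar az)y$ is bounded near the poles of $y.$ Hence $s$ is holomorphic. As
$z\to0$ or $z\to\infty,$ $b(z)$ has a finite non-zero limit, so $y+1/y$ stays
bounded. This gives the estimate for $|s|.$ On $\Gamma$ we have
$s=2|z-a|^2\,{\rm Re}\,y.$ Finally, suppose that $z\ne a,1/\bar a$ and that $s$
takes the same value at $(z,y)$ and $(z,y'),$ where $y\ne y'.$ Then $y'=1/y,$
and so $b(z)^{2k}=r(y)r(y')=1.$ There are only finitely many such $z,$ and (b)
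follows.

If $p$ lies above $a,$ then $y(p)$ is a zero of $r$ of order $\mu=2$ or
$\mu=2k+1,$ and
\[ \mu\,{\rm ord}_p(y-y(p))=k\,{\rm ord}_p(z-a).\]
As $\mu$ is prime to $k,$ it divides ${\rm ord}_p(z-a).$ Thus {\it every} point
above $a$ is a ramification point. Each component of the preimage of a small
circle about $a$ therefore covers it at least twice, which proves (c). $\Box$

\medskip The loop $\Gamma$ occupies only one of the $4k+1$ sheets above $\T.$
Nevertheless, a bound for a subharmonic function on $\Gamma$ passes to all the
other sheets almost unchanged.

\begin{Lemma}
Let $a\in\C^*\setminus\T,$ $0<\delta<1$ and $\eta>0.$ For all sufficiently
large odd $k$ the surface $R(a,k)$ has the following property. Let $z_0\in\T,$
let $D=\{|z-z_0|\le\delta\}$ and let $R_D$ be the part of $R$ above $D.$
Suppose that $v$ is subharmonic near $R_D,$ that $v\le1$ on $R_D,$ and that
$v\le\lambda$ on $\Gamma\cap R_D,$ where $\lambda\ge0.$ Then
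$v\le\lambda+\eta$ at every point above $z_0.$
\end{Lemma}
\noindent{\bf Proof.} Choose a continuous function $\psi:\partial D\to[0,1]$
which equals $1$ near the two points of $\partial D\cap\T$ and has mean value
at most $\eta/2.$ Extend it harmonically to $D.$ We make this choice for
$z_0=1$ and rotate it to the other points of $\T.$ The points of $\partial D$
where $\psi<1$ then stay a fixed distance away from $\T.$ Hence at these points
$\bigl|\ln|b|\bigr|\ge\tau,$ where $\tau>0$ depends only on $a,\delta$ and
$\eta.$

By Lemma 2.1(c), $H(y)\ge k\bigl|\ln|b(z)|\bigr|$ on $R.$ Consequently
$\psi(z)+H(y)/(k\tau)\ge1$ above $\partial D.$ The function
\[ v-\lambda-\psi(z)-\frac{H(y)}{k\tau} \]
is upper semicontinuous on the compact set $R_D.$ It is non-positive above
$\partial D$ and on $\Gamma\cap R_D,$ and it is subharmonic on the rest of
$R_D.$ Since $R$ has no compact component, the maximum principle shows that it
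is non-positive on $R_D.$ Above $z_0$ we have $|r(y)|=1,$ and so there
\[ v\le\lambda+\frac\eta2+\frac{5\ln(32k)}{k\tau}.\]
The last term is less than $\eta/2$ when $k$ is large. $\Box$

\medskip\noindent{\bf Remark.} The constant in Lemma 2.2(b) depends on $k,$ but
the power of $\rho$ does not. This is what allows us to add small multiples of
infinitely many functions $s$ and still have a Bernstein--Walsh inequality
whose exponent is linear in the degree.

\medskip We now construct $\gamma.$ A smooth curve in $\PP^n$ misses almost
every hyperplane, so after a unitary change of coordinates the given curve lies
in $\C^n.$ (If it lies in $\R^n,$ we make no change.) Partial sums of Fourier
series converge in $C^\infty,$ and embeddings form an open set. It is therefore
enough to approximate a curve $\varphi(\T),$ where
$\varphi=(\varphi_1,\cdots,\varphi_n)$ has Laurent polynomial components and
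embeds $\T.$ Take $m\ge2$ larger than the absolute values of all the exponents
in $\varphi,$ and add a small positive multiple of $z^m+z^{-m}$ to $\varphi_1.$
Then, for some $c,C>0,$
\begin{equation}\label{phi}
|\varphi(z)|\le C\rho(z)^m,\qquad
(1+|\varphi_1(z)|^2)^{1/2}\ge c\rho(z)^m.
\end{equation}
These operations preserve real curves. Define
\[ \Psi:\C^*\times\C\to\C^n,\qquad
\Psi(z,w)=\varphi(z)+(0,w,0,\cdots,0).\]
For the chordal distance on $\PP^n,$ (\ref{phi}) gives
\begin{equation}\label{dist}
{\rm dist}(\Psi(z,w),\Psi(z,w'))\le\frac{|w-w'|}{c\rho(z)^m}.
\end{equation}

Fix $\varepsilon>0$ and a dense sequence $(a_j)_{j\ge1}$ in
$\C^*\setminus\T.$ We shall choose inductively surfaces $R_j=R(a_j,k_j),$ with
their sections $\sigma_j,$ positive multiples $s_j$ of their functions $s,$ and
numbers $1=t_0\ge t_1\ge\cdots>0.$ Let $Y_j(z)$ be the set of values of $s_j$
above $z,$ and write
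\[ X_j(z)=Y_1(z)+\cdots+Y_j(z),\qquad
f_j=\sum_{i=1}^j s_i\circ\sigma_i,\qquad
N_j=\prod_{i=1}^j(4k_i+1),\]
with $X_0(z)=\{0\},$ $f_0=0$ and $N_0=1.$ Part of the induction hypothesis is
that $X_j(z)$ has exactly $N_j$ points for all but finitely many $z.$ The $j$th
step has three parts.

\medskip\noindent{\it Choice of $R_j.$} Take $0<\delta_j\le2^{-j-1}$ so small
that $\sigma_1,\cdots,\sigma_{j-1}$ are defined on the annulus
\[ A_j=\{1-2\delta_j<|z|<1+2\delta_j\}.\]
Note that $\rho\le2$ on $A_j.$ Choose $k_j$ by Lemma 2.3 with $a=a_j,$
$\delta=\delta_j$ and $\eta=2^{-j-1}.$

\medskip\noindent{\it Choice of $s_j.$} By Cauchy's estimates the $l$th
derivative of $\theta\mapsto s(\sigma_j(e^{i\theta}))$ is bounded by
$C_j^{l+1}l!$ for some $C_j,$ and $\sup_l C_j^{l+1}l!/M_l<\infty$ by
(\ref{M}). Hence every sufficiently small positive multiple $s_j$ of $s$
satisfies
\begin{equation}\label{small}
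|s_j|\le2^{-j}t_{j-1}\rho(z),\qquad
\Bigl|\frac{d^l}{d\theta^l}s_j(\sigma_j(e^{i\theta}))\Bigr|
\le2^{-j}\varepsilon M_l\quad(l\ge0).
\end{equation}
Pick $z_*$ such that $X_{j-1}(z_*)$ has $N_{j-1}$ points and $s$ has $4k_j+1$
values above $z_*.$ We take the multiple so small that, in addition,
$X_j(z_*)$ has $N_j$ points.

As in [BBL, Theorem 2.4], form the product
\[ G_j(z,w)=\prod_{p_1,\cdots,p_j}\bigl(w-s_1(p_1)-\cdots-s_j(p_j)\bigr),\]
where $p_i$ runs over the fibre of $R_i$ above $z,$ counted with multiplicity.
By symmetry its coefficients are single-valued holomorphic functions on $\C^*.$
They grow at most like a power of $\rho,$ and so they are Laurent polynomials.
The discriminant of $G_j$ in $w$ does not vanish at $z_*,$ and hence has only
finitely many zeros. This verifies the induction hypothesis.

\medskip\noindent{\it Choice of $t_j.$} By Lemma 2.2(c) there is a circle
$S_j\subset\C^*,$ centred at $a_j$ and of radius less than $1/j,$ which avoids
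these zeros and over which $R_j$ has no continuous section.

The regular map $\Psi$ has finite fibres, so the closure $Z_j$ in $\PP^n$ of
$\Psi(\{G_j=0\})$ is an algebraic curve. Take finitely many homogeneous
polynomials $Q_{j\nu}$ whose common zero set is $Z_j,$ and put
\[ q_j(x)=\max_\nu\|Q_{j\nu}(x)\|^{1/\deg(Q_{j\nu})}.\]
This function is continuous and vanishes exactly on $Z_j.$ Thus there is a
$c_j>0$ such that $q_j(x)\ge c_j$ whenever ${\rm dist}(x,Z_j)\ge1/j.$ Choose
$0<t_j\le\min(t_{j-1},1/(jN_j))$ so small that
\begin{equation}\label{sep}
|w-w'|>2t_j\rho(z)\qquad\hbox{for $z\in S_j$ and distinct $w,w'\in X_j(z),$}
\end{equation}
and
\begin{equation}\label{near}
q_j(\Psi(z,f_j(z)+w))\le c_j/j\qquad\hbox{for $z\in\T$ and $|w|\le t_j.$}
\end{equation}
The latter is possible because $\Psi(z,f_j(z))\in Z_j.$ This completes the
induction.

\medskip Let $f=\lim f_j$ on $\T$ and
\[ \gamma=\{\Psi(z,f(z))\,:\,z\in\T\}.\]
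The function $f$ is real valued, and by (\ref{small}) the $l$th derivative of
$f(e^{i\theta})$ is bounded by $\varepsilon M_l.$ For small $\varepsilon,$
therefore, $\gamma$ is a simple closed curve of class $C\{M_l\}.$ It tends to
$\varphi(\T)$ in $C^\infty$ as $\varepsilon\to0,$ and it lies in $\R^n$ if
$\varphi(\T)$ does.

To describe its hull we introduce the tails
\[ X^j(z)=\Bigl\{\sum_{i>j}w_i\,:\,w_i\in Y_i(z)\Bigr\}\qquad(j\ge0),\]
and we set $X(z)=X^0(z)=X_j(z)+X^j(z).$ These sets are compact and, by
(\ref{small}),
\begin{equation}\label{tail}
|w|\le t_j\rho(z)\qquad\hbox{for }w\in X^j(z).
\end{equation}
They depend continuously on $z$ in the Hausdorff metric, since each $Y_i(z)$
does and the series converge locally uniformly. In particular,
\[ X=\{(z,w)\,:\,z\in\C^*,\ w\in X(z)\} \]
is closed in $\C^*\times\C.$ Let $Z$ be the closure of $\Psi(X)$ in $\PP^n.$ On
$X$ we have $|w|\le\rho(z)$ and $m\ge2,$ so $\Psi(z,w)$ has the same limits in
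$\PP^n$ as $\varphi(z)$ when $z\to0$ and when $z\to\infty.$ Thus $Z$ consists
of $\Psi(X)$ and at most two points at infinity.

\begin{Lemma}
The set $Z$ meets every algebraic hypersurface, and $\widehat\gamma\subset Z.$
\end{Lemma}
\noindent{\bf Proof.} By (\ref{dist}) and (\ref{tail}), every point of $Z_j$ is
within distance $t_j/c$ of the compact set $Z.$ Each hypersurface meets all the
algebraic curves $Z_j,$ and hence meets $Z.$

By (\ref{near}) and (\ref{tail}), $q_j\le c_j/j$ on $\gamma.$ The polynomials
$(j/c_j)^{\deg(Q_{j\nu})}Q_{j\nu}$ are thus admissible in the definition of
$\Phi_\gamma,$ and so $\Phi_\gamma\ge jq_j/c_j.$ If $x\notin Z,$ then
${\rm dist}(x,Z_j)\ge1/j$ for all large $j.$ For these $j$ we get
$\Phi_\gamma(x)\ge j,$ so that $x\notin\widehat\gamma.$ $\Box$

\medskip For the opposite inclusion we must bound the extremal function on $Z.$
We first symmetrize over the fibres. Given a continuous plurisubharmonic
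function $u:\C^*\times\C\to\R,$ define
\[ u_j(z,w)=\max\{u(z,w+w')\,:\,w'\in X^j(z)\}\qquad(j\ge0),\]
so that
\begin{equation}\label{rec}
u_{j-1}(z,w)=\max\{u_j(z,w+w')\,:\,w'\in Y_j(z)\}.
\end{equation}
We write $X_\T=X\cap(\T\times\C).$

\begin{Lemma}
The functions $u_j$ are continuous and plurisubharmonic, and they converge to
$u$ locally uniformly. If $u-m\ln\rho(z)$ is bounded above on $X,$ then
\begin{equation}\label{BW}
u(z,w)\le\max_{X_\T}u+m\ln\rho(z)\qquad\hbox{for }(z,w)\in X.
\end{equation}
\end{Lemma}
\noindent{\bf Proof.} In the definition of $u_j,$ replace $X^j(z)$ by the
finite sum $Y_{j+1}(z)+\cdots+Y_l(z).$ The resulting function is continuous.
Away from finitely many lines $z={\rm const}$ it is locally the maximum of
finitely many functions $u(z,w+g(z))$ with $g$ holomorphic. These lines are
removable, so it is plurisubharmonic everywhere. By (\ref{tail}) and the
continuity of $u,$ it converges locally uniformly to $u_j$ as $l\to\infty.$ For
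the same reason $u_j\to u.$

Now $U(z)=u_0(z,0)=\max_{w\in X(z)}u(z,w)$ is subharmonic on $\C^*.$ Under the
growth assumption, $U+m\ln|z|$ is bounded above on $0<|z|\le1,$ and
$U-m\ln|z|$ is bounded above on $|z|\ge1.$ Their singularities at $0$ and
$\infty$ are removable, and the maximum principle gives (\ref{BW}). $\Box$

\medskip Inequality (\ref{BW}) is a Bernstein--Walsh inequality for $X_\T,$
that is, for all the sheets above the circle. The next result transfers it to
an arc of the single sheet $w=f(z).$

\begin{Theorem}
For every non-degenerate closed arc $I\subset\T$ there is a constant
$\kappa=\kappa(I)<1$ with the following property. Suppose that $u$ is a
continuous plurisubharmonic function on $\C^*\times\C$ such that
\begin{equation}\label{one}
u\le1\quad\hbox{on }X\cap\{\rho(z)\le2\},
\end{equation}
and $u(z,f(z))\le0$ for $z\in I.$ Then $u\le\kappa$ on $X_\T.$
\end{Theorem}
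\noindent{\bf Proof.} For the moment we use only (\ref{one}). Put
\[ U_j(z)=u_j(z,f_j(z))\qquad(z\in A_{j+1}).\]
This function is subharmonic, and $U_j\le1$ because
$f_j(z)+X^j(z)\subset X(z).$ For $j\ge1$ consider, on the part of $R_j$ above
$A_j,$ the subharmonic function
\[ v(p)=u_j\bigl(z,f_{j-1}(z)+s_j(p)\bigr),\qquad z=z(p).\]
Since $f_{j-1}(z)+s_j(p)+X^j(z)\subset X(z),$ we have $v\le1.$ For $z\in\T$ we
have $v(\sigma_j(z))=U_j(z),$ while by (\ref{rec}) the maximum of $v$ above $z$
is $U_{j-1}(z).$ The choice of $k_j$ therefore gives, for every $z_0\in\T,$
\begin{equation}\label{step}
U_{j-1}^+(z_0)\le2^{-j-1}+\max\{U_j^+(z)\,:\,z\in\T,\ |z-z_0|\le\delta_j\},
\end{equation}
where $U^+=\max(U,0).$

Choose $j$ and a non-degenerate closed arc $J\ne\T$ such that every point of
$\T$ within distance $2^{-j}$ of $J$ lies in $I.$ Apply (\ref{step})
successively with the indices $j+1,\cdots,l.$ As
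$\sum_{i>j}\delta_i\le2^{-j},$ we obtain
\[ \max_JU_j\le\frac12+\max_IU_l^+.\]
By Lemma 2.5, $U_l(z)\to u(z,f(z))$ uniformly on $\T,$ and this limit is
non-positive on $I.$ Hence $U_j\le1/2$ on $J.$

Let $h$ be the solution of the Dirichlet problem on $A_{j+1}\setminus J$ with
values $1/2$ on $J$ and $1$ on $\partial A_{j+1}.$ This domain is connected and
regular, so $\kappa_0=\max_\T h<1.$ The number $\kappa_0$ does not depend on
$u.$ By the maximum principle $U_j\le h,$ and so $U_j\le\kappa_0$ on all of
$\T.$

The function $\tilde u=(u-\kappa_0)/(1-\kappa_0)$ again satisfies (\ref{one}),
and the corresponding $\tilde U_j$ is non-positive on $\T.$ Applying
(\ref{step}) to $\tilde u$ with the indices $1,\cdots,j$ gives
$\tilde U_0\le1/2$ on $\T.$ In other words, $u\le(1+\kappa_0)/2$ on $X_\T.$
$\Box$

\begin{Corollary}
Suppose that $K$ is either $\gamma$ or a non-degenerate closed subarc of
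$\gamma.$ Then $K$ is stable and $\widehat K=Z.$
\end{Corollary}
\noindent{\bf Proof.} Choose a non-degenerate closed arc $I$ with
$\Psi(z,f(z))\in K$ for $z\in I,$ and let
$\beta=\max_{x\in\gamma}(1+|x|^2)^{1/2}.$ Let $P$ be homogeneous of degree
$d\ge1$ with $\|P\|\le1$ on $K,$ and put
\[ u(z,w)=\frac1d\ln^+\bigl|\beta^{-d}P(1,\Psi(z,w))\bigr|.\]
This function is continuous and plurisubharmonic, and $u(z,f(z))=0$ for
$z\in I.$ By (\ref{phi}) and (\ref{tail}), $u-m\ln\rho(z)$ is bounded above on
$X,$ so (\ref{BW}) applies. Set
\[ L=\max_{X_\T}u+m\ln2>0.\]
Then $u/L$ satisfies the hypotheses of Theorem 2.6, and hence
$L-m\ln2\le\kappa L.$ Thus $L\le m\ln2/(1-\kappa),$ a bound which is
independent of $P$ and $d.$ Using (\ref{BW}) again,
\[ |P(1,\Psi(z,w))|^{1/d}\le\beta\,2^{m/(1-\kappa)}\rho(z)^m
\qquad\hbox{for }(z,w)\in X.\]
The second inequality in (\ref{phi}) now shows that
$\|P\|^{1/d}\le\beta\,2^{m/(1-\kappa)}/c$ on $\Psi(X),$ and by continuity on
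$Z.$ So $\Phi_K$ is bounded on $Z.$ Together with Lemma 2.4 this gives
$Z\subset\widehat K\subset\widehat\gamma\subset Z.$ $\Box$

\medskip It remains to exclude analytic discs. Here we use Wermer's monodromy
argument [W2].

\begin{Proposition}
The set $Z$ contains no analytic disc.
\end{Proposition}
\noindent{\bf Proof.} We first show that there is no continuous function $g$ on
a non-empty open set $W\subset\C^*$ with $g(z)\in X(z)$ for all $z\in W.$
Suppose that there is one. Since the $a_j$ are dense, $W$ contains one of the
circles $S_j.$ By (\ref{sep}) and (\ref{tail}), for each $z\in S_j$ there is
exactly one point $g_j(z)\in X_j(z)$ with $|g(z)-g_j(z)|\le t_j\rho(z).$ The
graph of $g_j$ is compact, so $g_j$ is continuous.

For $z\in S_j$ the set $X_j(z)$ has $N_j$ points. Hence there is exactly one
representation
\[ g_j(z)=s_1(p_1(z))+\cdots+s_j(p_j(z)) \]
with $p_i(z)\in R_i$ above $z.$ The map $z\mapsto(p_1(z),\cdots,p_j(z))$ also
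has a compact graph. Thus $p_j$ is a continuous section of $R_j$ over $S_j,$
contrary to the choice of $S_j.$

Now let $F$ be a non-constant holomorphic map from a disc $\Delta$ into $Z.$
Since $Z$ has at most two points at infinity, we may shrink $\Delta$ so that
$F=(F_1,\cdots,F_n)$ takes its values in $\Psi(X).$

Suppose that $F_1$ is constant. The map $\varphi_1:\C^*\to\C$ is proper of
degree $2m,$ so $F(\Delta)$ lies in finitely many of the sets
$\Psi(\{z\}\times X(z)).$ For every $j$ the set $X(z)$ is covered by $N_j$
discs of radius $\rho(z)/(jN_j),$ and so it has area zero. Hence no $F_i$ is an
open map and $F$ is constant, which is a contradiction.

Suppose that $F_1$ is not constant. After shrinking $\Delta$ and changing the
parameter, we may assume that $F_1(\zeta)=\zeta$ and that $\Delta$ contains no
critical value of $\varphi_1.$ Let $z_1,\cdots,z_{2m}$ be the branches of
$\varphi_1^{-1}$ on $\Delta.$ The relatively closed sets
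\[ E_\nu=\{\zeta\in\Delta\,:\,
F_2(\zeta)-\varphi_2(z_\nu(\zeta))\in X(z_\nu(\zeta))\},
\qquad1\le\nu\le2m,\]
cover $\Delta,$ so one of them contains a non-empty open set $V.$ On
$W=z_\nu(V)$ the continuous function $g=F_2\circ\varphi_1-\varphi_2$ then
satisfies $g(z)\in X(z),$ which we have shown to be impossible. $\Box$

\bigskip
Parts (i), (ii) and (iii) of Theorem 1.2 now follow from Corollary 2.7, Lemma
2.4 and Proposition 2.8.

\section{Concluding Remarks}

Applied to the unit circle in $\R^2,$ Theorem 1.2 produces a strictly convex
quasianalytic oval whose classical Siciak extremal function is finite precisely
on a closed unbounded subset of $\C^2$ without analytic discs. Like every
compact subset of $\R^2,$ this oval is its own polynomial hull.

Theorem 2.6 involves no growth condition, and so it also gives information on
pluripolar hulls. Suppose that $v$ is plurisubharmonic on $\C^n$ and equals
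$-\infty$ on an arc of $\gamma.$ Let $v_\nu$ be smooth plurisubharmonic
functions decreasing to $v.$ By Theorem 2.6 the maximum of $v_\nu\circ\Psi$ on
$X_\T$ tends to $-\infty.$ The three circles theorem, applied to the maxima
over the fibres $X(z),$ then shows that $v=-\infty$ on all of
$\widehat\gamma\cap\C^n.$

The annuli $A_j$ shrink to the unit circle, and (\ref{M}) is what allows us to
sum functions defined on such annuli. The construction therefore gives no
evidence against the conjecture of Harvey and Lawson for real analytic curves.
It would be interesting to know which compact pluripolar subsets of $\PP^2$
occur as projective hulls of smooth curves.

\bigskip
\centerline{\bf REFERENCES}
\vskip10pt
\begin{description}

\item{[A]} Alexander, H., {\it Polynomial approximation and hulls in sets of
finite linear measure in $\C^n$}, {\bf Amer. J. Math.}, 93 (1971), 65--74.

\item{[ACLR]} Anderson, J.T., Cima, J.A., Levenberg, N. and Ransford, T.J.,
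{\it Projective hulls and characterizations of meromorphic functions},
arXiv:1107.4345.

\item{[BBL]} Bos, L.P., Brudnyi, A. and Levenberg, N., {\it A tangential Markov
inequality on exponential curves}, arXiv preprint, April 2001.

\item{[CLP]} Coman, D., Levenberg, N. and Poletsky, E.A., {\it Quasianalyticity
and pluripolarity}, {\bf J. Amer. Math. Soc.}, 18 (2005), 239--252.

\item{[DF]} Diederich, K. and Forn\ae ss, J.E., {\it A smooth curve in $\C^2$
which is not a pluripolar set}, {\bf Duke Math. J.}, 49 (1982), 931--936.

\item{[DDF]} Drinovec Drnov\v sek, B. and Forstneri\v c, F.,
{\it Characterizations of projective hulls by analytic discs},
{\bf Illinois J. Math.}, 56 (2012), 53--65.

\item{[HL1]} Harvey, F.R. and Lawson, H.B., {\it Projective hulls and the
projective Gelfand transform}, {\bf Asian J. Math.}, 10, No. 3 (2006);
arXiv:math/0510286.

\item{[HL2]} Harvey, F.R. and Lawson, H.B., {\it Projective linking and
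boundaries of positive holomorphic chains in projective manifolds, Part I},
arXiv:math/0512379.

\item{[HLW]} Harvey, F.R., Lawson, H.B. and Wermer, J., {\it The projective
hull of certain curves in $\C^2$}, arXiv:math/0611482.

\item{[HST]} Harz, T., Shcherbina, N. and Tomassini, G., {\it Wermer type sets
and extensions of CR functions}, {\bf Indiana Univ. Math. J.}, 61 (2012),
431--459.

\item{[LW]} Lawson, H.B. and Wermer, J., {\it Analytic disks and the projective
hull}, arXiv:0806.4776.

\item{[St1]} Stolzenberg, G., {\it A hull with no analytic structure},
{\bf J. Math. Mech.}, 12 (1963), 103--111.

\item{[St2]} Stolzenberg, G., {\it Uniform approximation on smooth curves},
{\bf Acta Math.}, 115 (1966), 185--198.

\item{[W1]} Wermer, J., {\it The hull of a curve in $\C^n$},
{\bf Annals of Math.}, 68 (1958), 550--561.

\item{[W2]} Wermer, J., {\it Polynomially convex hulls and analyticity},
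{\bf Ark. Mat.}, 20 (1982), 129--135.

\end{description}

\end{document}
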